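\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mm}[1]{\langle #1 \rangle}
\newcommand{\tcw}{\mathbb{T}}
\newcommand{\Vm}{V^{\mathrm{m}}}
\newcommand{\Vc}{V^{\mathrm{cm}}}
\newcommand{\Vpr}{V^{\mathrm{pr}}}
\newcommand{\Pm}{P_{\mathrm{m}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GM}{GM}

\title{Fast Matrix Multiplication:\\
A Short Proof of the Limitations of the Laser Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014, Ambainis, Filmus and Le~Gall bounded the value that can be extracted from
a Coppersmith--Winograd-like tensor by zeroing variables and merging matrix
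products. Their theorem is the source of the barriers $2.3078$ and $2.3725$ for the
laser method.

We give a short proof of this theorem in its full generality. We put weights on the
variables and show, using the AM--GM inequality, that a single merged matrix product
cannot be worth more than a fixed multiple of the weight it occupies. The theorem
follows by adding up. The same inequality limits the recursive laser method by a
direct induction, and it reduces the barrier $2.3078$ to two explicit numerical
inequalities.
\end{abstract}

\section{Introduction}

How good a matrix multiplication algorithm can the laser method extract from the
Coppersmith--Winograd identity? For more than three decades, this identity~\cite{CW}
and Strassen's laser method~\cite{Str87} supplied the best bounds on the exponent
$\omega$. Coppersmith and Winograd obtained $\omega<2.3755$ from the square of the
identity. Stothers~\cite{Sto}, Vassilevska Williams~\cite{VW} and Le~Gall~\cite{LG}
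went on to higher powers and reached $\omega<2.3729$.

Ambainis, Filmus and Le~Gall~\cite{AFL} explained why the gains were so small. They
placed these algorithms in one framework, the \emph{laser method with merging}, and
their main theorem is an upper bound on what the framework can produce. For the
parameter $q=5$ it shows that the framework cannot go below $2.3078$. Evaluated on
the sixteenth power, it shows that the recursive analysis then in use cannot go below
$2.3725$.

Duan, Wu and Zhou~\cite{DWZ} later passed $2.3725$ by changing the recursive
analysis, but their method remains subject to the barrier $2.3078$. The recent bound
$\omega\le 9/4$~\cite{OAI} lies outside the framework. Barriers for wider classes of
methods were found by Alman and Vassilevska Williams~\cite{AVW}, Alman~\cite{Alm},
and Christandl, Vrana and Zuiddam~\cite{CVZ}. These give smaller constants
($2.219\ldots$ for $q=5$) and so do not recover the theorem of~\cite{AFL}, for which
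we know of no proof besides the original one. In this paper we give a simpler proof.

\paragraph{Overview of our approach}
The laser method with merging produces a family of tensors on disjoint variables,
called \emph{lines}, inside a power $T^{\otimes N}$. The original proof studies the
family as a whole. It sorts the lines into types, sorts their summands into types of
a second kind, and estimates multinomial coefficients. It then optimizes the number
and the sizes of the lines using Lagrange multipliers, and shows that symmetric types
are the worst case.

We look at one line at a time. We spread a unit of weight over the $x$-variables, and
likewise over the $y$-variables and the $z$-variables. Let $W(L)$ be the geometric
mean of the three weights that a line $L$ occupies. We show that
\[
  \Val(L)\le\lambda^N\,W(L),
\]
where $\lambda$ is read off from the constituent tensors of $T$. Disjoint lines
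satisfy $\sum_L W(L)\le 1$, so their total value is at most $\lambda^N$. By the
minimax theorem, the best $\lambda$ is exactly the bound of~\cite{AFL}. There are no
types, no optimization over families of lines, and no error terms.

\paragraph{Paper organization}
Section~\ref{sec:summary} summarizes the results and the origin of the ideas, and
Section~\ref{sec:background} collects the definitions. The main theorem is proved in
Section~\ref{sec:upper}. Section~\ref{sec:general} treats coherent merging and the
recursive laser method, and Section~\ref{sec:discussion} contains closing remarks.

\section{Summary of results and techniques}\label{sec:summary}

The Coppersmith--Winograd tensor with parameter $q$ is
\[
  \tcw=\sum_{i=1}^q (x_0y_iz_i+x_iy_0z_i+x_iy_iz_0)
        +x_0y_0z_{q+1}+x_0y_{q+1}z_0+x_{q+1}y_0z_0 .
\]
It has border rank $q+2$. The laser method with merging proves $\omega\le\rho$ when
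the \emph{merging value} $\Vm_\rho(\tcw)$ reaches $q+2$. For $q\ge2$, the main
theorem of~\cite{AFL} gives
\begin{equation}\label{eq:special}
  \log\Vm_\rho(\tcw)\le\max_{0\le\alpha\le1}\Big[
  H(\tfrac{2-\alpha}{3},\tfrac{2\alpha}{3},\tfrac{1-\alpha}{3})
  +\tfrac{\alpha\rho}{3}\log q
  +\tfrac{\rho-2}{3}H(\tfrac{1-\alpha}{2},\alpha,\tfrac{1-\alpha}{2})\Big].
\end{equation}

We prove the general theorem~\cite[Theorem~5.3]{AFL}, its special
case~\eqref{eq:special}~\cite[Theorem~5.2]{AFL}, and its extension to coherent
merging~\cite[Theorem~6.1]{AFL}. We also derive the limitation on the recursive laser
method, without the theorem that merging simulates
recursion~\cite[Theorem~4.5]{AFL}. No lemma of~\cite{AFL} is assumed. We verify the
constant $2.3078$ explicitly. The constant $2.3725$ is a computer evaluation of the
general bound, which we quote and do not repeat.

Several ingredients have earlier sources. The proof in~\cite{AFL} counts the indices
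available in total (following Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU}) and the
indices available to one line, and it computes volumes from numbers of variables. Our
two systems of weights replace these two counts. Lemma~\ref{lem:coherent} is
\cite[Lemma~5.1]{AFL}. We keep its row-versus-column observation, and replace its two
concluding cases by a single step. Convex duality for entropy maximization is familiar
from the theory of support functionals~\cite{Str91,CLZ}, and $W^3$ is a weighted
version of the ``measure'' $|X||Y||Z|$ of~\cite{AVW}. Finally, limiting a method by a
function that all of its steps respect is in the spirit of Strassen's asymptotic
spectrum~\cite{Str88}; see~\cite{ABZ} for a recent example.

\section{Background}\label{sec:background}

\paragraph{Notation}
We fix $\rho\in[2,3]$ and write $\Val$ for $\Val_\rho$. The logarithm $\log$ and the
entropy $H$ are binary, and $[N]=\{1,\dots,N\}$. The definitions in this section are
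those of~\cite{AFL}.

Besides the AM--GM inequality, we use two textbook facts. \emph{Gibbs' inequality}
says that a distribution $p$ on a finite set satisfies
$H(p)=\inf_\mu\big(-\sum_a p_a\log\mu_a\big)$, where $\mu$ ranges over the strictly
positive distributions. The \emph{minimax theorem} (see~\cite{Sion}) says that
$\inf_C\max_K f=\max_K\inf_C f$ whenever $K,C$ are nonempty convex subsets of
Euclidean spaces, $K$ is compact, and $f\colon K\times C\to\mathbb R$ is continuous,
concave on $K$ and convex on $C$.

\subsection{Partitioned tensors}

A \emph{tensor} is a trilinear form in three finite sets of variables $X,Y,Z$, its
three \emph{sides}. Its monomials are its \emph{terms}. It is a \emph{matrix
multiplication tensor} if renaming the variables within each side turns it into
\[
  \mm{n,m,p}=\sum_{i\in[n]}\sum_{j\in[m]}\sum_{k\in[p]}x_{ij}y_{jk}z_{ki}.
\]
Its \emph{volume} is then $\Vol=nmp=\sqrt{|X||Y||Z|}$.

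In a \emph{partitioned tensor} $T$, the sides are split into groups $X_a$, $Y_b$,
$Z_c$. The subscript of a group is the \emph{label} of its variables. For
$s=(a,b,c)$, let $T_s$ be the part of $T$ on $X_a,Y_b,Z_c$, regarded as a tensor over
these three groups. The nonzero $T_s$ are the constituent tensors, or \emph{blocks}
for short. The set of their triples is $\supp(T)$, and $\supp^0(T)$ is the subset for
which $T_s$ is a matrix multiplication tensor. The blocks of $T^{\otimes N}$ are the
products $T_{s_1}\otimes\dots\otimes T_{s_N}$. A sum of blocks is regarded as a
tensor over the union of their groups.

The tensor $T$ is \emph{estimated} if each block is given a value $\Val(T_s)\ge0$,
equal to $\Vol(T_s)^{\rho/3}$ when $s\in\supp^0(T)$. It is \emph{symmetric} if the
three sides have the same labels and the rotation $(a,b,c)\mapsto(b,c,a)$ preserves
the support, the blocks (up to rotating and renaming variables) and their values.

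\begin{definition}\label{def:cwlike}
A partitioned tensor $T$ with labels $0,\dots,D$ is
\emph{Coppersmith--Winograd-like} if:
\begin{enumerate}
\item $\supp^0(T)$ consists of exactly those triples of $\supp(T)$ that contain a $0$.
\item A group is a singleton if and only if its label is $0$ or $D$.
\item Each block $T_{a,b,0}$ has the form $\sum_r x_ry_rz$, where $x_r$ and $y_r$
enumerate $X_a$ and $Y_b$, and $Z_0=\{z\}$. The same holds with the $0$ in either of
the other positions.
\item The triples of $\supp(T)$ in $\{0,D\}^3$ are the permutations of $(D,0,0)$.
\end{enumerate}
\end{definition}

Thus every triple in $\supp^0(T)$ is a permutation either of $(D,0,0)$ or of some
$(a,b,0)$ with $0<a,b<D$. For $q\ge2$ the tensor $\tcw$ is an example, with
$X_0=\{x_0\}$, $X_1=\{x_1,\dots,x_q\}$, $X_2=\{x_{q+1}\}$ and the same groups on the
other sides. All six of its triples contain a $0$.

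\subsection{Merging}

\begin{definition}\label{def:line}
Let $T$ be an estimated partitioned tensor. A \emph{line} (or consistent sum) in
$T^{\otimes N}$ is a tensor
\[
  L=L^0\otimes\bigotimes_{t\notin M}T_{s_t},
\]
where $M\subseteq[N]$, each $s_t$ lies in $\supp(T)\setminus\supp^0(T)$, and $L^0$ is
a matrix multiplication tensor which is a sum of distinct blocks of $T^{\otimes M}$
having all their factors in $\supp^0(T)$. Its value is
\[
  \Val(L)=\Vol(L^0)^{\rho/3}\prod_{t\notin M}\Val(T_{s_t}).
\]
The line is \emph{coherent} if for each $t\in M$ there is a side on which all
variables of $L^0$ have label $0$ in coordinate $t$.
\end{definition}

The laser method with merging zeroes some groups of variables of $T^{\otimes N}$, and
collects the surviving blocks into lines on pairwise disjoint variables. The largest
possible total value of these lines is $\Vm_{\rho,N}(T)$, and the \emph{merging
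value} is $\Vm_\rho(T)=\lim_N\Vm_{\rho,N}(T)^{1/N}$.

\section{Upper bound on the merging value}\label{sec:upper}

Let $T$ be a Coppersmith--Winograd-like symmetric estimated partitioned tensor, and
let $P$ be a rotation-invariant distribution on $\supp(T)$. Write $\Pm$ for the common
marginal of the three labels, and put $P_0=P(\supp^0(T))$. Let $\tilde P$ be the
distribution of the following label: draw $s$ from $P$ conditioned on $\supp^0(T)$,
delete one $0$ from $s$, and choose one of the two remaining labels uniformly. In
formulas,
\[
  \tilde P(a)=\frac{3}{2P_0}\bigg(\sum_{b,c\,:\,(a,b,c)\in\supp^0(T)}P(a,b,c)
  -\frac{P_0}{3}\,\mathbf 1_{a=0}\bigg).
\]
We read $P_0H(\tilde P)$ as $0$ when $P_0=0$.

\begin{theorem}[Ambainis, Filmus and Le~Gall]\label{thm:main}
For every such $T$ and every $\rho\in[2,3]$ we have $\log\Vm_\rho(T)\le B_\rho(T)$,
where
\[
  B_\rho(T)=\max_P\bigg[H(\Pm)+\sum_{s\in\supp(T)}P(s)\log\Val(T_s)
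  +\frac{\rho-2}{3}\,P_0\,H(\tilde P)\bigg]
\]
and $P$ ranges over the rotation-invariant distributions on $\supp(T)$.
\end{theorem}

We show that all lines are coherent in Section~\ref{sec:structure}, bound the value of
one coherent line in Section~\ref{sec:one}, and add up in Section~\ref{sec:all}.

\subsection{Structure of lines}\label{sec:structure}

\begin{lemma}\label{lem:coherent}
If $T$ is Coppersmith--Winograd-like then every line in $T^{\otimes N}$ is coherent.
\end{lemma}

\begin{proof}
Name the variables so that $L^0=\sum x_{ij}y_{jk}z_{ki}$, and fix $t\in M$. Call a
variable \emph{marked} if its label in coordinate $t$ is nonzero. Every term has one
or two marked variables. We claim that
\begin{equation}\label{eq:marked}
  \text{terms that share a marked variable are marked on the same sides.}
\end{equation}
Say the shared variable is $x$, with label $a\ne0$ in coordinate $t$. If $a=D$, then
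$x$ is the only marked variable in each of its terms. Otherwise each term $xyz$ has
exactly one of $y,z$ unmarked. Obtain $x'\ne x$ by changing coordinate $t$ of $x$ to
another element of $X_a$. If $z$ is unmarked in some term $xyz$, then by item~3 of
Definition~\ref{def:cwlike} the same block contains a term $x'y'z$, so $x'$ is in the
row of $x$. Likewise, if $y$ is unmarked in some term $xyz$, then $x'$ is in the column
of $x$. These cannot both happen, which proves~\eqref{eq:marked}.

Now suppose that all three sides contain marked variables, say $x_{ij'}$, $y_{jk'}$
and $z_{ki'}$. The term $x_{ij}y_{jk}z_{ki}$ has a marked variable, which by cyclic
symmetry we may take to be $x_{ij}$. Consider the terms
\[
  x_{ij}\,y_{jk'}\,z_{k'i},\qquad x_{ij}\,y_{jk}\,z_{ki},\qquad
  x_{i'j}\,y_{jk}\,z_{ki'}.
\]
The first is marked on the $x$- and $y$-sides, and hence not on the $z$-side.
By~\eqref{eq:marked}, this passes to the second term through $x_{ij}$, and then to the
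third through $y_{jk}$. But $z_{ki'}$ is marked, a contradiction.
\end{proof}

\subsection{Upper bound for a single line}\label{sec:one}

Let $\mu,\nu$ be strictly positive distributions on the labels. For
$s=(a,b,c)\in\supp(T)$ put
\[
  \mu(s)=\mu_a\mu_b\mu_c,\qquad
  \nu(s)=\begin{cases}\nu_a\nu_b\nu_c/\nu_0&\text{if }s\in\supp^0(T),\\
                      1&\text{otherwise,}\end{cases}\qquad
  \lambda_s=\frac{\Val(T_s)}{\mu(s)^{1/3}\,\nu(s)^{(\rho-2)/6}},
\]
and let $\lambda=\max_s\lambda_s$.

On each side of $T$, spread the weight $\mu_a$ evenly over the group with label $a$.
Give each variable of $T^{\otimes N}$ the product $w$ of the weights of its
coordinates, so that each side has total weight $1$. For a tensor $S$ over sets
$X_S,Y_S,Z_S$ of weighted variables, let
\[
  W(S)=\big(w(X_S)\,w(Y_S)\,w(Z_S)\big)^{1/3}.
\]
The function $W$ is multiplicative under tensor products. Since
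$W(T_s)=\mu(s)^{1/3}$ and $\nu(s)\le1$,
\begin{equation}\label{eq:block}
  \Val(T_s)\le\lambda\,W(T_s)\qquad\text{for all }s\in\supp(T).
\end{equation}
The factor $\nu(s)$ in $\lambda_s$ leaves enough room for this inequality to survive
merging.

\begin{lemma}\label{lem:line}
Every coherent line $L$ in $T^{\otimes N}$ satisfies $\Val(L)\le\lambda^N\,W(L)$.
\end{lemma}

\begin{proof}
The coordinates outside $M$ are handled by~\eqref{eq:block} and multiplicativity. So
we may assume that $M=[N]$, and $L$ is a copy of $\mm{n,m,p}$, of volume $v=nmp$. Let
$\GM$ denote the geometric mean over the terms $xyz$ of $L$. Each of the $nm$
$x$-variables lies in the same number of terms. Hence, for any nonnegative weights
$u$, the AM--GM inequality gives $u(X_L)\ge nm\,\GM[u(x)]$. Multiplying over the three
sides,
\begin{equation}\label{eq:amgm}
  u(X_L)\,u(Y_L)\,u(Z_L)\ge v^2\,\GM\big[u(x)u(y)u(z)\big].
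\end{equation}

We use this twice. Write $T_{s_1}\otimes\dots\otimes T_{s_N}$ for the block containing
the term $xyz$, and recall that the sizes of the three groups of $T_{s_t}$ multiply to
$\Vol(T_{s_t})^2$. The choice $u=w$ gives
\begin{equation}\label{eq:mu}
  W(L)^3\ge v^2\,\GM\bigg[\prod_{t=1}^N\frac{\mu(s_t)}{\Vol(T_{s_t})^2}\bigg].
\end{equation}
Next, for each coordinate $t$, use coherence to choose a side whose label there is
always $0$. Define $u$ in the same way as $w$, but in coordinate $t$ replace $\mu$ by
the point mass at $0$ on the chosen side, and by $\nu$ on the other two sides. Each
side of $T^{\otimes N}$ still has total weight $1$, so~\eqref{eq:amgm} gives
\begin{equation}\label{eq:nu}
  1\ge v^2\,\GM\bigg[\prod_{t=1}^N\frac{\nu(s_t)}{\Vol(T_{s_t})^2}\bigg].
\end{equation}
Raise~\eqref{eq:mu} to the power $\frac13$ and~\eqref{eq:nu} to the power
$\frac{\rho-2}{6}\ge0$, and multiply. Since
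$2\big(\frac13+\frac{\rho-2}{6}\big)=\frac\rho3$, we get
\[
  W(L)\ge v^{\rho/3}\,\GM\bigg[\prod_{t=1}^N\lambda_{s_t}^{-1}\bigg]
  \ge\Val(L)\,\lambda^{-N}.\qedhere
\]
\end{proof}

\subsection{Upper bound for Coppersmith--Winograd-like tensors}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas and the AM--GM inequality, lines on disjoint variables satisfy
\begin{equation}\label{eq:sum}
  \sum_L\Val(L)\le\lambda^N\sum_L W(L)
  \le\lambda^N\sum_L\frac{w(X_L)+w(Y_L)+w(Z_L)}{3}\le\lambda^N.
\end{equation}
Hence $\Vm_\rho(T)\le\lambda$ for all $\mu,\nu$, and it remains to check that
\begin{equation}\label{eq:dual}
  \inf_{\mu,\nu}\log\lambda=B_\rho(T).
\end{equation}
Blocks of value $0$ affect neither side, so we leave them out. As $\lambda_s$ is
invariant under rotating $s$, the number $\log\lambda$ is the maximum, over
rotation-invariant $P$, of
\[
  \sum_sP(s)\log\lambda_s
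  =-\sum_a\Pm(a)\log\mu_a+\sum_sP(s)\log\Val(T_s)
   -\frac{\rho-2}{3}\,P_0\sum_a\tilde P(a)\log\nu_a .
\]
This is linear in $P$ and convex in $(\mu,\nu)$, so the minimax theorem lets us take
the infimum over $\mu,\nu$ first. By Gibbs' inequality, that infimum is the bracket in
the definition of $B_\rho(T)$.
\end{proof}

For $T=\tcw$, a rotation-invariant $P$ gives mass $\alpha/3$ to each rotation of
$(0,1,1)$ and mass $(1-\alpha)/3$ to each rotation of $(0,0,2)$. These blocks have
values $q^{\rho/3}$ and $1$. Moreover $P_0=1$,
$\Pm=(\frac{2-\alpha}{3},\frac{2\alpha}{3},\frac{1-\alpha}{3})$ and
$\tilde P=(\frac{1-\alpha}{2},\alpha,\frac{1-\alpha}{2})$. This
gives~\eqref{eq:special}.

\subsection{Numerical calculations}\label{sec:numbers}

To obtain a concrete barrier it is enough to exhibit one pair $\mu,\nu$. For $\tcw$
with $q=5$, take
\[
  \rho=2.3078,\qquad \mu=(0.3794,\ 0.574477,\ 0.046123),\qquad
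  \nu=(0.069,\ 0.862,\ 0.069).
\]
Up to rotation there are two blocks. With each summand accurate to $10^{-7}$,
\begin{align*}
  3\ln\lambda_{0,1,1}&=\rho\ln5-\ln\mu_0-2\ln\mu_1-(\rho-2)\ln\nu_1\\
    &\approx 3.7142608+0.9691642+1.1085904+0.0457083=5.8377237,\\
  3\ln\lambda_{0,0,2}&=-2\ln\mu_0-\ln\mu_2-\tfrac{\rho-2}{2}\ln(\nu_0\nu_2)\\
    &\approx 1.9383284+3.0764435+0.8229491=5.8377210.
\end{align*}
Both are less than $3\ln7=5.8377304\ldots$, so $\lambda<7$. Each $\lambda_s$ increases
with $\rho$, and therefore $\Vm_\rho(\tcw)\le\lambda<q+2$ for all $\rho\in[2,2.3078]$.

\section{Generalizations}\label{sec:general}

\subsection{Coherent merging}

Let $\mathcal C$ be the class of symmetric partitioned tensors with integer labels
that satisfy item~1 of Definition~\ref{def:cwlike}. The \emph{coherent merging value}
$\Vc_\rho$ is defined like $\Vm_\rho$, with only coherent lines allowed. Items~2--4
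were used only in Lemma~\ref{lem:coherent}. Thus Lemma~\ref{lem:line}
and~\eqref{eq:dual} hold throughout $\mathcal C$, and~\eqref{eq:sum} gives the
following.

\begin{theorem}[Ambainis, Filmus and Le~Gall]
Every estimated tensor $T\in\mathcal C$ satisfies $\log\Vc_\rho(T)\le B_\rho(T)$.
\end{theorem}

\subsection{Recursive laser method}

We recall how~\cite{AFL} model the recursive method. For an estimated partitioned
tensor $S$, let $\hat S$ be the tensor product of $S$ with its two rotations. A block
of $\hat S^{\otimes N}$ is valued at the product of the values of its $3N$ factors. Let
$\Vpr_{\rho,3N}(S)$ be the largest total value of a family of blocks of
$\hat S^{\otimes N}$, on disjoint variables, that can be obtained by zeroing groups.
The \emph{partition-restricted value} is
$\Vpr_\rho(S)=\lim_N\Vpr_{\rho,3N}(S)^{1/3N}$.

A \emph{repartitioning} of $U_1\otimes U_2$ coarsens the three product partitions. A
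new block $S$ receives the value $\Vol(S)^{\rho/3}$ if it is a matrix multiplication
tensor. Otherwise it receives the value $\Vpr_\rho(S)$, where $S$ is partitioned into
the products of blocks of $U_1$ and $U_2$ that it contains, and their values are
multiplied. A \emph{recursive repartitioning} of $T$ is built from copies of $T$ by
finitely many such steps. Its \emph{degree} is $d$ if its underlying tensor is
$T^{\otimes d}$. The \emph{canonical} $\tcw^{\otimes 2^r}$ is obtained from $\tcw$ by
squaring $r$ times, each time adding the labels of the two factors.

\begin{theorem}\label{thm:recursive}
Let $q\ge2$ and $r\ge0$, and let $T$ be the canonical $\tcw^{\otimes 2^r}$. Every
recursive repartitioning $U$ of $T$ of degree $d$ satisfies
$\log\Vpr_\rho(U)\le d\,B_\rho(T)$.
\end{theorem}

\begin{proof}
We first identify the matrix products that can arise. In $\tcw$, the coefficient of
$z_0$ matches the $x$-variables of label $a$ bijectively with the $y$-variables of
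label $2-a$. Taking products and using symmetry, every block of $T$ with a zero label
is a matrix multiplication tensor. Conversely, let $S$ be a sum of distinct blocks of
$T^{\otimes d}$ which is a matrix multiplication tensor, and let $t\in[d]$. By
Lemma~\ref{lem:coherent} applied to $\tcw$, some side of $S$ has label $0$ in the
first of the $2^r$ coordinates that make up the $t$th factor. Blocks of $T$ are
invariant under permuting these coordinates, so that side has label $0$ in all of
them. Hence $T\in\mathcal C$ (take $d=1$), and every such $S$ is a coherent line in
$T^{\otimes d}$.

Now fix $\mu,\nu$ for $T$. For any estimated partitioned tensor $S$ on weighted
variables,
\begin{equation}\label{eq:pr}
  \Val(S_s)\le\kappa\,W(S_s)\ \text{ for all }s
  \qquad\Longrightarrow\qquad \Vpr_\rho(S)\le\kappa\,W(S).
\end{equation}
Indeed, every block $R$ of $\hat S^{\otimes N}$ has value at most $\kappa^{3N}W(R)$,
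and each side of $\hat S^{\otimes N}$ has total weight $W(S)^{3N}$. Adding up as
in~\eqref{eq:sum} gives $\Vpr_{\rho,3N}(S)\le(\kappa W(S))^{3N}$.

We show by induction that every block $S$ of a recursive repartitioning of degree $d$
satisfies $\Val(S)\le\lambda^dW(S)$. For $T$ itself this is~\eqref{eq:block}. If $S$ is
a matrix multiplication tensor, it is Lemma~\ref{lem:line}. Otherwise the blocks of
$S$ satisfy the inequality by induction and multiplicativity, and so does $S$
by~\eqref{eq:pr}. Finally $W(U)=1$, so~\eqref{eq:pr} gives
$\Vpr_\rho(U)\le\lambda^d$, and~\eqref{eq:dual} completes the proof.
\end{proof}

The recursive method proves $\omega\le\rho$ when $\Vpr_\rho(U)$ reaches
$(q+2)^{2^rd}$. Let $q=5$. The case $r=0$, together with Section~\ref{sec:numbers},
shows that no recursive repartitioning of $\tcw$ proves $\omega\le2.3078$. For $r=4$,
the computation in~\cite[Section~5.4]{AFL} found that $B_\rho(T)<16\log7$ for
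$\rho<2.3725$. Given that evaluation, Theorem~\ref{thm:recursive} yields the barrier
$2.3725$ for the sixteenth power and all higher canonical powers.

\section{Discussion}\label{sec:discussion}

The proof bounds $\Vm_{\rho,N}(T)$ by $2^{NB_\rho(T)}$ for every $N$, with no
polynomial factor. It also shows where each entropy term comes from: $\mu$ charges a
line for the variables it denies to other lines, and $\nu$ limits the size of the line
itself.

Like the original argument, ours uses only that the lines are disjoint, and not that
they can be isolated by zeroing variables. It therefore leaves open the question,
raised in~\cite{AFL}, of the exact value of $\Vm_\rho(\tcw)$.

\end{document}
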